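\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
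\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title[Vanishing of anticyclotomic $\lambda$-invariants]{Vanishing of anticyclotomic $\lambda$-invariants for almost all congruent modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $p$-ordinary newform of weight two whose anticyclotomic Selmer group has corank one. We consider the newforms congruent to $f$ whose new ramification lies at Taylor--Wiles primes. Under mild hypotheses, we prove that the $\lambda$-invariant vanishes for a set of these forms of density one, however large their common mod $p$ Selmer group may be. It then vanishes at all but finitely many points of the Hida branch through the form. For these forms every finite order twist along the anticyclotomic $\Z_p$-extension has analytic rank one, and the $\fP$-primary Tate--Shafarevich group over the whole extension is finite.
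\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Greenberg and Vatsal \cite{GV} discovered that, when $\mu=0$, the cyclotomic $\lambda$-invariant of an ordinary elliptic curve is determined by its mod $p$ representation up to explicit local terms. Emerton, Pollack and Weston \cite{EPW} extended this to Hida families, and there are anticyclotomic versions in the definite case \cite{PW,CKL}. In all these settings the Selmer groups are cotorsion. One consequence is that a residual representation with a large $\lambda$-invariant passes it on to all of its lifts.

Now let $K$ be an imaginary quadratic field satisfying the Heegner hypothesis for an ordinary newform $f$. The Pontryagin dual $X(f)$ of the Selmer group over the anticyclotomic $\Z_p$-extension $K_\infty=\bigcup K_m$ has rank one over the Iwasawa algebra $\Lambda$; see \cite{Co,Ho}. Hatley and Lei \cite{HL} studied congruences in this setting and showed that the vanishing of $\mu$ passes between congruent forms. Their comparison of the $\lambda$-invariants of the modules $X(f)$ contains a global term, so it leaves open how large these invariants actually are.

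By the main conjecture of Perrin-Riou \cite{PR}, the torsion submodule of $X(f)$ measures the index of the Heegner points in the universal norms. It is therefore analogous to the Iwasawa module of a real abelian field, which measures the index of the cyclotomic units and which Greenberg \cite{Gr} conjectured to be finite. The analogous statement $\lambda(f)=0$ is false whenever the Selmer group over $K$ has corank at least three. It is true when the mod $p$ Selmer group over $K$ is one-dimensional, since $X(f)$ is then cyclic; see \cite{MN,HKR} for results in that situation. Level raising at inert primes, as in \cite{Zh}, reaches that situation by changing the mod $p$ Selmer group.

In this paper we prove the analogue of Greenberg's conjecture for almost all members of a family in which the mod $p$ Selmer group is constant and has arbitrary size. The family $\cH$ consists of the weight two newforms congruent to $f$ whose new ramification lies at Taylor--Wiles primes. For $g\in\cH$, write $A_g$ for the associated abelian variety and $\fP$ for the prime of the Hecke field at which the congruence holds.

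\begin{theorem}\label{thm:main}
Assume the hypotheses of Section~\ref{sec:notation}. The following statements hold for all $g$ in a subset of $\cH$ of density one.
\begin{enumerate}[(i)]
\item The module $X(g)$ is pseudo-isomorphic to $\Lambda$, so that $\lambda(g)=\mu(g)=0$. Its torsion submodule is killed by $p$.
\item On the branch of the Hida family through $g$, statement \textup{(i)} holds for every member of weight $k\equiv2\pmod{2(p-1)}$ and trivial character. Among the members of arbitrary weight and character, all but finitely many have $X$ pseudo-isomorphic to $\Lambda$.
\item For every character $\chi$ of $\Gal(K_\infty/K)$ of finite order, $L(g/K,\chi,s)$ has a simple zero at $s=1$. For every $m\ge0$ we have
\[
\rank A_g(K_m)=p^m\dim A_g .
\]
The groups $\Sh(A_g/K_m)[\fP^\infty]$ are finite of bounded order, and the group $\Sh(A_g/K_\infty)[\fP^\infty]$ is finite and killed by $p$.
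\end{enumerate}
\end{theorem}

For example, $f$ may come from a non-CM elliptic curve of any rank (Remark~\ref{rem:curves}). If that rank is at least two, then $\lambda(f)\ge2$, and every $g$ in the theorem has $\Sh(A_g/K)[\fP]\neq0$. The theorem is a density statement. It does not determine the $\lambda$-invariant of a form given in advance, and $\cH$ does not include forms that are special at a new prime.

The idea is as follows. Over a deformation ring, $X$ is presented by a square matrix of odd size. As in the work of Mazur and Rubin \cite{MR}, one should think of this matrix as alternating. A generic alternating matrix of odd size has corank one outside a locus of codimension three, and a typical anticyclotomic line should miss this locus. We show that Taylor--Wiles primes make the matrix sufficiently generic. The main difficulty is that deformations over $\Q$ commute with complex conjugation, so at the trivial character they move only two diagonal blocks of the matrix. We must also move the derivatives of the other two blocks.

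Section~\ref{sec:algebra} contains the commutative algebra, and Section~\ref{sec:selmer} constructs the matrix. The genericity is proved in Section~\ref{sec:variation}. We deduce (i) and (ii) in Section~\ref{sec:lambda}, and (iii) in Section~\ref{sec:heegner}, where we use the Heegner point main conjecture as proved in \cite{Sw}. The auxiliary primes are those of \cite{TW}, and the presentation of the deformation rings is a case of B\"ockle's local-to-global principle \cite{Bo}. The counting of roots of unity is in the spirit of Monsky \cite{Mo}; Kriz and Nordentoft \cite{KN} use related ideas for abelian twists of a fixed form.

\subsection{Notation and Assumptions}\label{sec:notation}

Fix a prime $p\ge7$ and embeddings of $\bar\Q$ into $\mathbb C$ and $\bar\Q_p$, and normalize the valuation by $v(p)=1$. Let $f$ be a newform of weight two, trivial character and level $N$ prime to $p$. Let $K$ be an imaginary quadratic field of discriminant $D_K$ prime to $N$ in which $p$ splits. We assume that the part $N^-$ of $N$ supported at inert primes is squarefree with an even number of prime factors; the case $N^-=1$ is allowed.

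Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing the coefficients of $f$, with uniformizer $\varpi$ and residue field $\F$. Let $W$ be the residual representation of $f$, normalized to have cyclotomic determinant, and put $\fg=\operatorname{ad}^0W$. We take $\F$ large enough to contain all eigenvalues of Galois elements on $W$. Choose a topological generator $\gamma$ of $\Gamma=\Gal(K_\infty/K)$ and put $T=(\gamma-\gamma^{-1})/2$. Then $\Lambda=\cO[[\Gamma]]=\cO[[T]]$, and complex conjugation sends $T$ to $-T$. When we discuss an individual lift of $W$, we extend the scalars of $\Lambda$ accordingly. We assume the following.

\begin{description}
\item[(H.im)] The image of $G_\Q$ on $W$ contains $\SL_2(\F_p)$.
\item[(H.ord)] $a_p(f)\not\equiv0,\pm1\pmod\varpi$.
\item[(H.loc)] $H^0(K_{\mathfrak q},W)=0$ for $\mathfrak q\mid ND_K$, and $H^0(\Q_\ell,\fg(1))=0$ for $\ell\mid N$.
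\item[(H.$\mu$)] $X(f)$ has $\Lambda$-rank one and $\mu$-invariant zero.
\end{description}

\begin{remark}\label{rem:curves}
Suppose that $f$ comes from a non-CM elliptic curve, that $N^-=1$, and that $D_K\ne-3$ is odd. Then all four hypotheses hold for a set of primes $p$ of relative density one among those split in $K$. Indeed, (H.im) and (H.loc) hold for all large $p$, and (H.ord) holds for a set of density one. By \cite[Theorems 1.2.2 and 1.2.4]{BCS} and \cite{Hs}, the module $X(f)$ has rank one, and the Selmer group which is relaxed at one prime above $p$ and strict at the other is cotorsion with $\mu=0$. The ordinary local condition at the latter prime is cofree of corank one, so (H.$\mu$) follows.
\end{remark}

Let $\cP$ be the set of primes $\ell\nmid N$ such that $\ell\equiv1\pmod p$, $\ell$ splits in $K$, and Frobenius at $\ell$ has distinct eigenvalues on $W$. Let $\Delta_\ell$ be the largest $p$-group quotient of $(\Z/\ell)^\times$, with generator $\delta_\ell$ and order $q_\ell$. The letter $Q$ denotes a squarefree product of primes in $\cP$, and $\Delta_Q=\prod_{\ell\mid Q}\Delta_\ell$. We write $G_Q$ for the Galois group of the largest extension of $\Q$ unramified outside $pND_KQ\infty$.

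Let $\cH$ be the set of newforms of weight two and trivial character with residual representation $W$ whose level is divisible only by primes dividing $N$ and primes in $\cP$. For $g\in\cH$, let $Q_g$ be the product of the primes of $\cP$ dividing the level; the part of the level prime to $N$ is then $Q_g^2$. A subset $\cH'\subset\cH$ has \emph{density one} if
\[
\lim_{t\to1^+}\ \sum_{g\in\cH'}Q_g^{-t}\Big/\sum_{g\in\cH}Q_g^{-t}=1 .
\]
Theorem~\ref{thm:quantitative} gives a more precise statement for individual levels.

\section{Power series in several variables}\label{sec:algebra}

In this section $\fn$ denotes the maximal ideal of $\F[[x,T]]=\F[[x_1,\dots,x_r,T]]$, and $\ini(u)$ denotes the homogeneous part of lowest degree of a nonzero series $u$.

\subsection{Results on Fitting ideals}

\begin{lemma}\label{lem:rankone}
Let $X$ be the cokernel of a square matrix over $\Lambda$ with determinant zero, and let $I$ be the ideal generated by the cofactors. Suppose that $I\not\subset\varpi\Lambda$ and that $I$ contains a nonzero $b\in\cO$. Then $X$ is pseudo-isomorphic to $\Lambda$, and its torsion submodule is killed by $b$. Moreover $X/(\gamma^{p^m}-1)X$ has $\cO$-rank $p^m$, and its torsion subgroup has order bounded independently of $m$.
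\end{lemma}

\begin{proof}
No prime of height one contains $I$, so $X$ is free of rank one at every such prime. Hence the map from $X$ to its bidual, which is isomorphic to $\Lambda$, has finite kernel and cokernel. The last assertion follows from the snake lemma. By Cramer's rule, every cofactor kills the torsion submodule of $X$.
\end{proof}

We call a finite family in $\F[[x,T]]$ \emph{coprime to order $D$} if no family congruent to it modulo $\fn^D$ has a common irreducible factor.

\begin{lemma}\label{lem:compact}
Given $r$, $k$ and $D$, there is an integer $D'$ with the following property. Let $y_1,\dots,y_r\in\fn$, let $u_1,\dots,u_k$ be coprime to order $D$, and suppose that $\fn^D\subset(y,u)$. Regard $M=\F[[x,T]]/(u)$ as a module over $\F[[Y_1,\dots,Y_r]]$, with $Y_i$ acting as $y_i$. Then $M$ is finitely generated, and its zeroth Fitting ideal contains a series of order at most $D'$.
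\end{lemma}

\begin{proof}
Finite generation follows from Nakayama's lemma. The $u_i$ have no common factor, so $\dim M\le r-1$. Thus $M$ is a torsion module and its Fitting ideal is nonzero. Let $e$ be the least order of an element of this ideal.

Fitting ideals commute with base change, so $e$ can be read from $M/(Y)^{e+1}M$. This module is killed by $\fn^{D(e+1)}$, and it does not change if we alter $y$ and $u$ by elements of $\fn^{D(e+1)+1}$. Hence $e$ is a locally constant function of $(y,u)$. The hypotheses depend only on $(y,u)$ modulo $\fn^{D+1}$, so they define a compact set, on which $e$ is bounded.
\end{proof}

\subsection{Results on roots of unity}

\begin{lemma}\label{lem:roots}
Let $\Phi$ be a power series in $Y_1,\dots,Y_r$ over the integers of a finite extension of $\Q_p$. Suppose that some monomial of degree at most $D'$ has a unit coefficient. If $n_1,\dots,n_r\ge n$, then the proportion of $(\zeta_i)\in\prod_i\mu_{p^{n_i}}$ with $v(\Phi(\zeta_1-1,\dots,\zeta_r-1))\ge1$ is at most
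\[
D'\max_{m\ge n}\,(m+1)^rp^{-m}.
\]
\end{lemma}

\begin{proof}
Put $v^*=\min(v,1)$, and write $\mathbb E$ for averages. We claim that an integral series $F=\sum a_jY^j$ in one variable satisfies
\begin{equation}\label{eq:average}
\mathbb E_{\zeta\in\mu_{p^m}}\,v^*(F(\zeta-1))\le(m+1)\bigl(v^*(a_d)+dp^{-m}\bigr)\qquad(d\ge0).
\end{equation}
We may assume that $v(a_d)<1$. Write $F=c\,\epsilon\prod_i(Y-z_i)$, where $c$ is a constant, $\epsilon$ is a unit and $v(z_1)\ge v(z_2)\ge\dots>0$. Then $v(a_d)\ge v(c)+\sum_{i>d}v(z_i)$.

Let $z$ be one of the roots, and let $\zeta_0\in\mu_{p^m}$ be closest to $1+z$. For $\zeta\neq\zeta_0$ we have $v(\zeta-1-z)\le v(\zeta-\zeta_0)$, and the numbers on the right add up to $m$. If $v(z)<p^{-m}$, then $v(\zeta-1-z)=v(z)$ for all $\zeta$. In all cases,
\[
\mathbb E_\zeta\,v^*(\zeta-1-z)\le(m+1)\min(v(z),p^{-m}).
\]
Summing over the roots proves \eqref{eq:average}.

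Order the variables so that $n_1\ge\dots\ge n_r$, and let $\prod Y_i^{d_i}$ be the given monomial. Let $c_i$ be the coefficient of $\prod_{j>i}Y_j^{d_j}$ after substituting $Y_j=\zeta_j-1$ for $j\le i$. Then $v^*(c_0)=0$, and \eqref{eq:average} gives
\[
\mathbb E\,v^*(c_i)\le(n_i+1)\bigl(\mathbb E\,v^*(c_{i-1})+d_ip^{-n_i}\bigr).
\]
Therefore $\mathbb E\,v^*(c_r)\le\sum_id_i(n_i+1)^rp^{-n_i}$, and $c_r$ is the value of $\Phi$.
\end{proof}

\subsection{Results on cofactors}

Let $s=a+a'$ with $a$ odd and $a'$ even. Consider a matrix
\begin{equation}\label{eq:shape}
U=\begin{pmatrix}A&TB\\TB'&A'\end{pmatrix},
\end{equation}
where $A,B,B',A'$ have entries in $\F[[x,T^2]]$, and $A,A'$ are square of sizes $a,a'$ with no constant term. We view the linear parts $A_1,A_1'$ of $A,A'$ as functions on the vector space $\ft=\F^r$.

\begin{proposition}\label{prop:cofactors}
Suppose that the following hold.
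\begin{enumerate}[(a)]
\item $\det U\in\fn^{2s+1}$.
\item Every pair of alternating matrices is $(A_1(c),A_1'(c))$ for some $c\in\ft$.
\item If $B$ has no constant term, then no entry of its linear part is a linear combination of the entries of $A_1$ and $A_1'$. The same holds for $B'$.
\end{enumerate}
Then the cofactors of $U$ are coprime to order $s+2$.
\end{proposition}

\begin{proof}
Restrict all series to the subspace $\ft'\subset\ft$ on which $A_1$ and $A_1'$ are alternating. A common factor of a family restricts to a common factor. So it suffices to find entries of $V=\adj U$ whose restrictions have order at most $s+1$ and have initial forms with no common factor.

By (b), the entries of $A_1$ and $A_1'$ above the diagonal are independent linear forms on $\ft'$. We have
\[
\adj A_1=(\pi_i\pi_k)_{i,k},\qquad\det A_1'=\pi^2,\qquad\adj A_1'=\pi\,\Pi,
\]
where $\pi_1,\dots,\pi_a$ are the signed Pfaffians of size $a-1$ of $A_1$, $\pi$ is the Pfaffian of $A_1'$, and $\Pi$ is the matrix of signed Pfaffians of size $a'-2$ of $A_1'$. The $\pi_i$ have no common factor, because $\pi_i$ does not involve the $i$-th row. For $i\le a$, the series $V_{ii}$ has order $s-1$, and
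\begin{equation}\label{eq:diagonal}
\ini(V_{ii})\equiv\pi_i^2\pi^2\pmod T .
\end{equation}
This finishes the proof if $a'=0$. Assume that $a'\ge2$, so that $\pi$ is irreducible.

Let $\beta$ be the constant term of $B$ if this is nonzero, and the linear part of $B$ otherwise. Let $d\in\{0,1\}$ be its degree, and put $G_j=\sum_{k,l}\pi_k\beta_{kl}\Pi_{lj}$. We claim that $\pi\nmid G_j$ for some $j$. By (b) and (c), there is an entry $\beta_{kl}$ such that every pair of alternating matrices is attained at some $c\in\ft'$ with $\beta_{kl}(c)\ne0$. Take $j\ne l$ in the second block. Choose $c$ in this way so that the kernel of $A_1(c)$ is spanned by the $k$-th basis vector, and that of $A_1'(c)$ by the $l$-th and $j$-th. Then $\pi(c)=0$, while $G_j(c)$ is a nonzero multiple of $\beta_{kl}(c)$. This proves the claim.

The upper right block of $V$ is congruent to $-T\adj(A)B\adj(A')$ modulo $T^2$. Each term of a cofactor in this block contains an entry of $TB$, so the block lies in $T\fn^{s-2+d}$. Hence $V_{1j}$ has order $s-1+d\le s$, and
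\[
\ini(V_{1j})\equiv-T\pi_1\pi\,G_j\pmod{T^2}.
\]
Similarly, there are an index $j'$ in the second block and a form $G'$ prime to $\pi$ such that $V_{j'1}$ has order at most $s$ and $\ini(V_{j'1})\equiv-T\pi_1\pi\,G'\pmod{T^2}$.

By Jacobi's identity, $V_{11}V_{j'j}-V_{1j}V_{j'1}$ is a multiple of $\det U$. So (a) gives $\ini(V_{11})\ini(V_{j'j})=\ini(V_{1j})\ini(V_{j'1})$. Thus $V_{j'j}$ has order at most $s+1$, and
\[
\ini(V_{j'j})=T^2Z\quad\text{with}\quad Z\equiv G_jG'\pmod T .
\]
By \eqref{eq:diagonal}, a common irreducible factor of $T^2Z$ and all the $\ini(V_{ii})$ is not $T$. Modulo $T$ it gives a nonconstant common factor of $G_jG'$ and all the $\pi_i^2\pi^2$. This would force $\pi\mid G_jG'$, which is false.
\end{proof}

\section{Selmer groups over deformation rings}\label{sec:selmer}

\subsection{Auxiliary primes}

Let $H$ be the absolute Galois group of $K_1(W,\mu_{p^\infty})$. Since $\SL_2(\F_p)$ is perfect, it lies in the image $G^0$ on $W$ of the absolute Galois group of $K_1(\mu_{p^\infty})$. As $p\ge7$, Dickson's classification and \cite[Lemma 2.48]{DDT} give $H^i(G^0,\fg)=0$ for $i=0,1$. The same holds for $W$, because $-1\in G^0$. Hence restriction to $H$ is injective on $H^1(\Q,\fg(1))$ and on $H^1(K_1,W)$.

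Call a global cohomology class \emph{detectable} if, for each $n$, it is locally nonzero at a set of primes $\ell\in\cP$ with $\ell\equiv1\pmod{p^n}$ of positive density.

\begin{lemma}\label{lem:detect}
Let $M$ be a representation of $\Gal(K_1/\Q)$ over $\F$, possibly zero, and let $0\to\fg(1)\to Y\to W\otimes M\to0$ be an exact sequence of finite $\F[G_1]$-modules. Let $\xi\in H^1(G_1,Y)$. Suppose that $H'\subset H$ is normal in $G_\Q$, acts trivially on $Y$, and satisfies $0\neq\xi(H')\subset\fg(1)$. Then $\xi$ is detectable. In particular, every nonzero class in $H^1(G_1,\fg(1))$ is detectable.
\end{lemma}

\begin{proof}
Choose $\sigma$ fixing $K_1(\mu_{p^\infty})$ with distinct eigenvalues on $W$. Their product is $1$, so $\sigma-1$ is bijective on $W\otimes M$. Hence $Y/(\sigma-1)Y=\fg(1)/(\sigma-1)\fg(1)\ne0$. The $\F$-span of $\xi(H')$ is Galois stable, so it is all of $\fg(1)$. Thus there is $\tau\in H'$ such that $\xi(\tau\sigma)=\xi(\tau)+\xi(\sigma)$ does not lie in $(\sigma-1)Y=(\tau\sigma-1)Y$. Now apply the Chebotarev density theorem to $\tau\sigma$.
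\end{proof}

\subsection{Deformation rings}

Let $0\to W^+\to W\to W^-\to0$ be the ordinary filtration at $p$, with $W^-$ unramified. Let $\RR_Q$ be the universal $\cO$-algebra for deformations $\rho$ of $W$ that have cyclotomic determinant, are unramified outside $pNQ\infty$, and have a $G_{\Q_p}$-stable line $\rho^+$ lifting $W^+$. Inertia at $p$ acts on $\rho^-=\rho/\rho^+$ through a character of $1+p\Z_p$. Let $1+w\in\RR_Q$ be its value at $1+p$, and put $R_Q=\RR_Q/(w)$.

For each $\ell\in\cP$, fix an ordering of the two Frobenius eigenvalues. For $\ell\mid Q$, the restriction of $\rho$ to $G_{\Q_\ell}$ is a sum of two characters, and inertia acts on the first through $\Delta_\ell$ \cite[Lemma 2.44]{DDT}. This makes $\RR_Q$ an $\cO[\Delta_Q]$-algebra, and $\RR_Q/(\delta_\ell-1)=\RR_{Q/\ell}$. By a \emph{point} we mean an $\cO$-algebra map to $\bar\Q_p$, or the corresponding representation. Its restriction to $\Delta_Q$ is its \emph{type}.

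\begin{theorem}[\cite{Wi,TW,Di}]\label{thm:RT}
The ring $R_Q$ is reduced, and finite and flat over $\cO$. Its points correspond bijectively to the forms $g\in\cH$ with $Q_g\mid Q$.
\end{theorem}

Here (H.ord) rules out forms of level divisible by $p$. Put $h=\rank_\cO R_1$, and let $\ft_Q\subset H^1(G_Q,\fg)$ be the tangent space of $R_Q/\varpi$.

\begin{lemma}\label{lem:presentation}
Suppose that every nonzero class in $H^1(G_1,\fg(1))$ is locally nonzero at some prime dividing $Q$. Let $r$ be the number of prime factors of $Q$. Then $\dim\ft_Q=r$. If $\F[[x_1,\dots,x_r]]\to R_Q/\varpi$ is a surjection and $y_\ell$ lifts $\delta_\ell-1$, then the kernel is generated by the elements $y_\ell^{q_\ell}$ for $\ell\mid Q$.
\end{lemma}

\begin{proof}
The hypothesis implies that the dual Selmer group of $\ft_Q$ vanishes. In Wiles's formula \cite[Theorem 2.19]{DDT}, the prime $p$ contributes $1$, the real place $-1$, each $\ell\mid Q$ contributes $1$, and each $\ell\mid N$ contributes $0$ by (H.loc). So $\dim\ft_Q=r$.

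Let $J$ be the kernel. If the $y_\ell^{q_\ell}$ do not generate $J$, they lie in an ideal $J'\subset J$ of codimension one. The representation over $R_Q/\varpi$ then lifts locally to $\F[[x]]/J'$, subject to our conditions. At $\ell\mid Q$ this holds because $(1+y_\ell)^{q_\ell}=1$ in this ring. At $\ell\mid N$ it holds because $H^2(\Q_\ell,\fg)=0$, and at $p$ because $H^2(\Q_p,\Hom(W^-,W^+))=0$ by (H.ord).

Since the dual Selmer group vanishes, Poitou--Tate duality shows that a global lift exists and can be adjusted to satisfy the local conditions. We obtain a section $R_Q/\varpi\to\F[[x]]/J'$. It is surjective on cotangent spaces, hence surjective, which is impossible for reasons of length.
\end{proof}

\begin{corollary}\label{cor:count}
For every $Q$, each character of $\Delta_Q$ is the type of exactly $h$ points of $R_Q$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:detect} we may enlarge $Q$ so that Lemma~\ref{lem:presentation} applies. Then $\F[[x]]/(y)=R_1/\varpi$ has dimension $h$ over $\F$, so $\F[[x]]$ is free of rank $h$ over $\F[[y]]$. Hence $R_Q/\varpi$ is free of rank $h$ over $\F[\Delta_Q]$. By flatness $R_Q$ is free of rank $h$ over $\cO[\Delta_Q]$, and it is reduced.
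\end{proof}

\subsection{Selmer complexes}

Let $Y$ be a $G_Q$-module, with a $G_{\Q_\ell}$-submodule $Y_\ell^+$ for each $\ell\mid pND_KQ$. Following \cite{Ne}, put
\[
C(Y)=\operatorname{Cone}\Bigl(C^\bullet(G_Q,Y)\to\bigoplus_\ell C^\bullet(\Q_\ell,Y/Y_\ell^+)\Bigr)[-1],
\]
and write $\tH^i(Y)$ for its cohomology. If $Y$ is finite-dimensional over $\F$, and $Y^*(1)$ is equipped with the annihilators of the $Y_\ell^+$, there is a functorial duality \cite[\S\S6.3, 6.7]{Ne}
\begin{equation}\label{eq:duality}
\tH^i(Y)^*\cong\tH^{3-i}(Y^*(1)).
\end{equation}

Let $\cD=\Gal(K_\infty/\Q)$. We mostly take $Y=\rho\otimes M$ and $Y_p^+=\rho^+\otimes M$, where $\rho$ is a deformation as above and $M$ is a $\cD$-module. We have $H^0(K_{\mathfrak q},W)=0$ for all $\mathfrak q\mid ND_KQ$. By local duality and the Euler characteristic formula, $W$ has no cohomology at these primes, and so neither does $Y$. We may therefore take $Y_\ell^+$ to be either $0$ or $Y$ for $\ell\neq p$, and enlarging $Q$ does not change $C(Y)$.

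For $M$ finite-dimensional over $\F$, put $\Sel(M)=\tH^1(W\otimes M)$. By (H.ord) it is a subspace of $H^1(G_1,W\otimes M)$, and by \eqref{eq:duality} we have $\tH^2(W\otimes M)=\Sel(M^*)^*$. Let $\F^\pm$ be the two characters of $\Gal(K/\Q)$, and put
\[
s^\pm=\dim\Sel(\F^\pm),\qquad s=s^++s^- .
\]
Thus $s$ is the dimension of the mod $p$ Selmer group over $K$.

For a point $\rho$ of $\RR_Q$ and $0\le m\le\infty$, let $\Sel(K_m,\rho)$ be the group of classes in $H^1(K_m,\rho\otimes\Q_p/\Z_p)$ that are unramified outside $pND_KQ$ and die in the cohomology of $\rho^-\otimes\Q_p/\Z_p$ at the primes above $p$. Let $X(\rho)$ be the Pontryagin dual of $\Sel(K_\infty,\rho)$. For a newform $g$, we define $X(g)$ using the self-dual twist of its Galois representation.

\begin{proposition}\label{prop:matrix}
There is an $s\times s$ matrix $U$ of the form \eqref{eq:shape}, with $A,B,B',A'$ over $\RR_Q[[T^2]]$, which has the following properties. Its diagonal blocks have sizes $s^+$ and $s^-$, and all its entries lie in the maximal ideal. For each point $\rho$, the specialization $U(\rho)$ presents $X(\rho)$, and $X(\rho)/(\gamma^{p^m}-1)$ is dual to $\Sel(K_m,\rho)$.
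\end{proposition}

\begin{proof}
Put $\cA=\RR_Q[[\cD]]$ and $C=C(\rho^{\mathrm{univ}}\otimes\cA)$. This is a perfect complex of right $\cA$-modules, and its formation commutes with derived base change \cite[Proposition 1.6.5]{FK}. The simple $\cA$-modules are $\F^\pm$. Their projective covers are $e^\pm\cA$, where $e^\pm$ are the idempotents of a complex conjugation. By \eqref{eq:duality}, $C(W\otimes\F^\pm)$ has cohomology only in degrees $1$ and $2$, of dimension $s^\pm$ in each. So a minimal model of $C$ has the two terms
\[
C^1=C^2=(e^+\cA)^{s^+}\oplus(e^-\cA)^{s^-}.
\]
Each $e^\pm\cA$ is free of rank one over $\RR_Q[[T]]$. Homomorphisms between two of them are given by even series in $T$ if the signs agree, and by odd series otherwise. This gives the shape of the differential $U$.

By Shapiro's lemma, $C$ is the Selmer complex of $\rho^{\mathrm{univ}}\otimes\RR_Q[[\Gamma]]$ over $K$. The last assertions follow by base change and duality. The involution $T\mapsto-T$ that occurs in the duality does not change the isomorphism class of $\coker U$.
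\end{proof}

We choose the basis of $C^2$ so that, modulo the maximal ideal, it is dual to that of $C^1$ under \eqref{eq:duality}.

\begin{lemma}\label{lem:parity}
The integer $s$ is odd, and $\det U(\rho)=0$ for every point $\rho$ of $\RR_Q$. The image of $\det U$ in $R_Q[[T]]$ is zero. Modulo the maximal ideal of $\RR_Q$, the cofactors of $U$ generate an ideal $(T^{\lambda_0})\ne0$ of $\F[[T]]$ which is independent of $Q$.
\end{lemma}

\begin{proof}
Let $\chi$ be a $p$-adic character of $\Gamma$. The lattice $Y=\rho\otimes\operatorname{Ind}_K^\Q\chi$ has a perfect alternating pairing with cyclotomic multiplier, for which $Y_p^+$ is Lagrangian. We have $H^2(\Q_p,Y_p^+)=0$, so the local condition at $p$ for $Y\otimes\Q_p/\Z_p$ is divisible. By Flach's theorem \cite{Fl}, its Selmer group modulo the maximal divisible subgroup carries a nondegenerate skew-symmetric pairing. So the torsion submodule of $\coker U(\rho,\chi)$ needs an even number of generators. The whole cokernel needs exactly $s$ generators, so its rank is congruent to $s$ modulo $2$.

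For the point given by $f$ and a general $\chi$, this rank is one by (H.$\mu$). Hence $s$ is odd, and $\det U(\rho,\chi)=0$ for all $\rho$ and $\chi$. Since $R_Q$ is reduced and flat, $\det U$ vanishes in $R_Q[[T]]$. Finally, the reduced cofactors generate the first Fitting ideal of $X(f)/\varpi$, and this module has rank one over $\F[[T]]$ by (H.$\mu$).
\end{proof}

From now on we order the blocks so that $A$ has odd size.

\section{The first order variation of Selmer groups}\label{sec:variation}

Let $M$ be a finite-dimensional representation of $\Gal(K_1/\Q)$ over $\F$, and let $z\in\Sel(M)$ and $z'\in\Sel(M^*)$. A tangent vector $c\in\ft_Q$ defines an extension $0\to W\to W_c\to W\to0$, and hence a connecting map $\partial_c:\Sel(M)\to\tH^2(W\otimes M)$. Put
\[
\langle z,z'\rangle_c=z'(\partial_cz)\in\F .
\]
In terms of Proposition~\ref{prop:matrix}, $\partial_c$ is induced by the derivative of $U$ in the direction $c$.

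Let $\cS=H^1(K_1,W)$. Restriction to $K_1$ sends $z$ into $\cS\otimes M$ and $z'$ into $\cS\otimes M^*$. Contracting $M$ with $M^*$ gives a tensor $z\cdot z'\in\cS\otimes\cS$.

\begin{proposition}\label{prop:variation}
Suppose that $z\cdot z'$ is not symmetric. There is a finite set of detectable classes, depending only on $(M,z,z')$, with the following property. If each of them is locally nonzero at some prime dividing $Q$, then $\langle z,z'\rangle_c\ne0$ for some $c\in\ft_Q$.
\end{proposition}

\begin{proof}
Put $Y=W\otimes M$ and choose a cocycle representing $z$. Let $G_1$ act on $\fh=Y\oplus\fg$ by
\[
\sigma(u,Z)=\bigl(\sigma u-(\sigma Z)z(\sigma),\ \sigma Z\bigr).
\]
We have an exact sequence $0\to Y\to\fh\to\fg\to0$. After identifying $\fg^*$ with $\fg$, its dual is
\[
0\to\fg(1)\to\fh^*(1)\to W\otimes M^*\to0 .
\]
Our finite set consists of the classes $\xi\in H^1(G_1,\fh^*(1))$ that map to $z'$.

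We first show that such a $\xi$ is detectable. The group $H'=[H,H]$ acts trivially on $\fh$, and for $\sigma,\tau\in H$ we have
\[
\xi([\sigma,\tau])=(\sigma-1)\xi(\tau)-(\tau-1)\xi(\sigma)\in\fg^*(1).
\]
Write $z\cdot z'=\sum\theta_{ij}\,u_i\otimes u_j$ with $u_1,\dots,u_k\in\cS$ linearly independent. Let $(\ ,\ )$ be the alternating pairing on $W$; then $(Z\,\cdot\,,\cdot\,)$ is symmetric for $Z\in\fg$. The element above is therefore the functional
\[
Z\longmapsto(Zz(\sigma),z'(\tau))-(Zz(\tau),z'(\sigma))=\sum_{i,j}(\theta_{ij}-\theta_{ji})\bigl(Zu_i(\sigma),u_j(\tau)\bigr).
\]
The $u_i$ remain independent on $H$, and $W$ is absolutely irreducible over $K_1$. So the vectors $(u_i(\sigma))_i$ with $\sigma\in H$ span $W^k$. Since $\theta$ is not symmetric, $\xi(H')\ne0$, and Lemma~\ref{lem:detect} applies.

Now define local conditions on $0\to Y\to\fh\to\fg\to0$. At $p$, take $\fh_p^+=Y_p^+$ and $\fg_p^+=0$. At the primes dividing $ND_K$ take the zero submodules, and at those dividing $Q$ take the whole modules. We obtain an exact sequence
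\[
\tH^1(\fg)\xrightarrow{\ \delta\ }\tH^2(Y)\longrightarrow\tH^2(\fh).
\]
An element of $\tH^1(\fg)$ has a representative whose local cochain at $p$ is zero. Its global cocycle $c$ then vanishes on $G_{\Q_p}$, and the class of $c$ lies in $\ft_Q$. Both $\delta(c)$ and $\partial_cz$ have local cochain zero at $p$. Their global cocycles are
\[
(\sigma,\tau)\mapsto-(\sigma c(\tau))z(\sigma)\qquad\text{and}\qquad(\sigma,\tau)\mapsto c(\sigma)\,\sigma z(\tau)
\]
respectively. These differ by the coboundary of $\sigma\mapsto c(\sigma)z(\sigma)$, a cochain that vanishes on $G_{\Q_p}$. Hence $\delta(c)=\partial_cz$.

Suppose that $\langle z,z'\rangle_c=0$ for all $c\in\ft_Q$. Then $z'$ extends to a functional on $\tH^2(\fh)$, so by \eqref{eq:duality} it lifts to $\tH^1(\fh^*(1))$. The underlying global class $\xi$ is locally trivial at every prime dividing $Q$. In particular it comes from $H^1(G_1,\fh^*(1))$, so it belongs to our finite set. This contradicts the hypothesis on $Q$.
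\end{proof}

There are finitely many triples $(M,z,z')$ with $\dim M\le s+2$, up to isomorphism. Let $\Xi$ be the union of the sets given by Proposition~\ref{prop:variation} for those triples with $z\cdot z'$ not symmetric, together with the nonzero classes in $H^1(G_1,\fg(1))$. It is a finite set of detectable classes that depends only on $W$, $N$ and $K$.

\begin{definition}
We say that $Q$ is \emph{$n$-generic} if every $\xi\in\Xi$ is locally nonzero at some prime $\ell\mid Q$ with $\ell\equiv1\pmod{p^n}$.
\end{definition}

\begin{corollary}\label{cor:generic}
If $Q$ is $n$-generic, then the constant and linear terms of the blocks of $U$ over $(R_Q/\varpi)[[T]]$ satisfy conditions \textup{(b)} and \textup{(c)} of Proposition~\ref{prop:cofactors}, with $\ft=\ft_Q$.
\end{corollary}

\begin{proof}
Let $u_1,\dots,u_s$ be the chosen basis of $\Sel(\F^+)\oplus\Sel(\F^-)$. It is linearly independent in $\cS$ and is fixed by $\gamma$. The $(i,j)$ entry of $A_1(c)$ or of $A_1'(c)$ is $\langle u_j,u_i\rangle_c$. A linear combination of these entries with coefficients $\phi_{ij}$ has the form $\langle z,z'\rangle_c$, with $M=(\F^+)^{s^+}\oplus(\F^-)^{s^-}$ and $z\cdot z'=\sum\phi_{ij}\,u_j\otimes u_i$. If it vanishes on $\ft_Q$, then $\phi$ is symmetric by Proposition~\ref{prop:variation}. Taking annihilators gives (b).

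For (c), suppose that $B'$ has no constant term; the argument for $B$ is the same with the signs interchanged. Let $\epsilon$ be the sign of the block $A$, and let $\Omega=\F[[\cD]]e^\epsilon/T^2$. It has a basis which we write as $1,T$. The element $\gamma$ acts as $1+T$, and there is an exact sequence $0\to\F^{-\epsilon}\to\Omega\to\F^\epsilon\to0$. The Selmer complex of $\rho^{\mathrm{univ}}\otimes\Omega$ over $R_Q/\varpi$ has differential
\[
\begin{pmatrix}A&0\\B'&A'\end{pmatrix}\Big|_{T=0},
\]
which vanishes modulo the maximal ideal. So any given entry of the linear part of $B'$ is $\langle z,z'\rangle_c$, where $z\in\Sel(\Omega)$ maps to a nonzero class $z_0\in\Sel(\F^\epsilon)$, and $z'\in\Sel(\Omega^*)$ maps to a nonzero class $z_0'\in\Sel(\F^{-\epsilon})$.

Over $K_1$, write $z=z_0\otimes1+z_1\otimes T$ and $z'=z_1'\otimes1^*+z_0'\otimes T^*$. Both are fixed by $\gamma$, which means that $(\gamma-1)z_1=-z_0$ and $(\gamma-1)z_1'=z_0'$. Consider
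\[
\theta=z\cdot z'+\phi=z_0\otimes z_1'+z_1\otimes z_0'+\phi,\qquad\phi\in\cS^\gamma\otimes\cS^\gamma .
\]
The operator $(\gamma-1)\otimes1$ sends $\theta$ to $-z_0\otimes z_0'$ and sends the transpose of $\theta$ to $z_0'\otimes z_0$. As $z_0$ and $z_0'$ are linearly independent, $\theta$ is never symmetric. Applying Proposition~\ref{prop:variation} to $\Omega\oplus(\F^+)^{s^+}\oplus(\F^-)^{s^-}$ gives (c).
\end{proof}

\section{The vanishing of $\lambda$-invariants}\label{sec:lambda}

For a point $\rho$ of $\RR_Q$, let $I(\rho)$ be the ideal generated by the cofactors of $U(\rho)$. Call a character $\eta$ of $\Delta_Q$ \emph{good} if there is an integral power series $\Phi_\eta$ in one variable such that
\[
v(\Phi_\eta(0))<1\qquad\text{and}\qquad\Phi_\eta(w(\rho))\in I(\rho)\ \text{ for every point $\rho$ of type $\eta$.}
\]
Call $\eta$ \emph{primitive} if it is nontrivial on each $\Delta_\ell$ with $\ell\mid Q$.

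\begin{theorem}\label{thm:quantitative}
There is a constant $C_0$, independent of $Q$ and of $n\ge1$, such that if $Q$ is $n$-generic, then the proportion of primitive characters of $\Delta_Q$ that are not good is at most $C_0\,n^{|\Xi|}p^{-n}$.
\end{theorem}

\begin{proof}
By enlarging $C_0$ we may assume that $p^n>2s$. Write $Q=Q_0Q_1$, where $Q_0$ is $n$-generic and is a product of $r\le|\Xi|$ primes congruent to $1$ modulo $p^n$. Put $\cO_1=\cO[\Delta_{Q_1}][[w]]$. The quotient of $\RR_Q$ by the maximal ideal of $\cO_1$ is $R_{Q_0}/\varpi$. So by Lemma~\ref{lem:presentation} there is a surjection of $\cO_1$-algebras
\[
P=\cO_1[[x_1,\dots,x_r]]\longrightarrow\RR_Q .
\]
For $\ell\mid Q_0$, lift $\delta_\ell-1$ to $y_\ell\in P$. Lift $U$ to a matrix of the same shape over $P[[T]]$, and let $V$ be its adjugate. We use bars for reduction modulo the maximal ideal of $\cO_1$.

By Lemmas~\ref{lem:presentation} and \ref{lem:parity}, $\det\bar U$ lies in the ideal generated by the $\bar y_\ell^{\,q_\ell}$, and hence in $\fn^{2s+1}$. By Corollary~\ref{cor:generic} and Proposition~\ref{prop:cofactors}, the entries of $\bar V$ are coprime to order $s+2$. Moreover $\F[[x]]/(\bar y)$ has length $h$, and the entries of $\bar V$ generate $(T^{\lambda_0})$ modulo $(x)$. So $\F[[x,T]]/(\bar y,\bar V)$ has length at most $h\lambda_0$. We may therefore apply Lemma~\ref{lem:compact} with $k=s^2$ and $D=\max(s+2,h\lambda_0)$. Since $r$ is bounded, we may take the resulting $D'$ to be independent of $Q$ and $n$.

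Regard $P[[T]]/(V)$ as a module over $\cO_1[[Y_\ell:\ell\mid Q_0]]$, with $Y_\ell$ acting as $y_\ell$. It is finitely generated by Nakayama's lemma. Fitting ideals commute with base change, so its zeroth Fitting ideal contains a series $\Phi$ such that $\bar\Phi$ has order at most $D'$. The Fitting ideal annihilates the module. Hence $\Phi(y)$ lies in the ideal generated by the entries of $V$.

Given a character $\eta$ of $\Delta_Q$, let $\Phi_\eta(w)$ be the series obtained from $\Phi$ by applying $\eta$ to $\Delta_{Q_1}$ and substituting $Y_\ell=\eta(\delta_\ell)-1$. Then $\Phi_\eta(w(\rho))\in I(\rho)$ for all $\rho$ of type $\eta$. Now fix the restriction of $\eta$ to $\Delta_{Q_1}$. By Lemma~\ref{lem:roots}, the proportion of characters of $\Delta_{Q_0}$ for which $v(\Phi_\eta(0))\ge1$ is $O(n^{|\Xi|}p^{-n})$, with a uniform implied constant. A proportion at least $2^{-|\Xi|}$ of the characters of $\Delta_{Q_0}$ are primitive, and the theorem follows.
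\end{proof}

\begin{corollary}\label{cor:density}
The forms $g\in\cH$ whose type is a good character of $\Delta_{Q_g}$ have density one.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:count}, the forms with $Q_g=Q$ are distributed equally among the primitive characters of $\Delta_Q$, and
\[
\sum_{g\in\cH}Q_g^{-t}=h\prod_{\ell\in\cP}\bigl(1+(q_\ell-1)\ell^{-t}\bigr).
\]
This converges for $t>1$, since $\sum_\ell q_\ell\ell^{-t}\le\sum_{m,j\ge1}p^m(jp^m)^{-t}$. Fix $n$. For $\xi\in\Xi$, let $\cP_\xi$ be the set of $\ell\in\cP$ with $\ell\equiv1\pmod{p^n}$ at which $\xi$ is nonzero. The share of the sum coming from those $Q_g$ with no prime factor in $\cP_\xi$ is
\[
\prod_{\ell\in\cP_\xi}\bigl(1+(q_\ell-1)\ell^{-t}\bigr)^{-1}.
\]
It tends to $0$ as $t\to1^+$, because $\xi$ is detectable. So $Q_g$ is $n$-generic for a set of $g$ of density one. By Theorem~\ref{thm:quantitative}, the forms whose type is not good have upper density at most $C_0n^{|\Xi|}p^{-n}$. Now let $n\to\infty$.
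\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
Let $g$ have good type $\eta$, and let $\rho$ be any point of type $\eta$. By Lemma~\ref{lem:parity}, $\det U(\rho)=0$ and $I(\rho)$ is nonzero modulo the uniformizer. If $\Phi_\eta(w(\rho))\neq0$, then Lemma~\ref{lem:rankone} shows that $X(\rho)$ is pseudo-isomorphic to $\Lambda$. If $v(w(\rho))\ge1$, then $\Phi_\eta(w(\rho))$ has valuation less than $1$. In that case it is nonzero, and the torsion submodule of $X(\rho)$ is killed by $p$. Since $w=0$ at $g$, this proves (i).

The Galois representation on the branch through $g$ has a unique twist by a residually trivial character that has cyclotomic determinant. This twist is a deformation of the kind classified by $\RR_{Q_g}$, and its type is constant along the branch. At a member of weight $k\equiv2\pmod{2(p-1)}$ and trivial character, it specializes to the central twist, and $1+w=(1+p)^{\pm(k/2-1)}$. So $v(w)\ge1$ there. Finally, $\Phi_\eta$ has finitely many zeros, and the branch is finite over $\cO[[w]]$. This proves (ii).
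\end{proof}

\section{Relation to the Heegner point main conjecture}\label{sec:heegner}

Let $g\in\cH$. We choose $A_g$ in its isogeny class so that the ring of integers of the Hecke field acts on it, and we let $\rho_g$ be its $\fP$-adic Tate module. Our local conditions at $p$ are divisible by (H.ord). Hence $\Sel(K_m,\rho_g)$ is the classical $\fP^\infty$-Selmer group of $A_g$ over $K_m$ \cite{CG}. The compact Selmer group over $K_\infty$ is $\mathfrak S=\ker U(\rho_g)$. The primes of $\cP$ split in $K$, so $g$ satisfies the Heegner hypothesis, and the Heegner points of $p$-power conductor define a class $\kappa_\infty\in\mathfrak S$.

We use the following case of Perrin-Riou's conjecture. It is \cite[Theorem E]{Sw}; see also \cite{BCS}.

\begin{theorem}[Sweeting]\label{thm:sweeting}
Let $g$ be a non-CM newform of weight two and trivial character which is ordinary at $\fP$, and whose level is prime to $pD_K$ and satisfies the condition on $N^-$ in Section~\ref{sec:notation}. Suppose that $p\ge5$ splits in $K$, that the residual representation is absolutely irreducible, and that its restriction to $G_K$ contains a nontrivial scalar in its image. Then $X(g)$ is pseudo-isomorphic to $\Lambda\oplus M\oplus M$ for a torsion module $M$, and
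\[
\Char_\Lambda(M)=\Char_\Lambda(\mathfrak S/\Lambda\kappa_\infty).
\]
\end{theorem}

By (H.im), these hypotheses hold for every $g\in\cH$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $g$ have good type. The module $\mathfrak S$ is reflexive of rank one, hence free. By part (i) and Theorem~\ref{thm:sweeting}, it is generated by $\kappa_\infty$. Since $\Lambda^s/\mathfrak S$ is torsion-free, the coordinates of $\kappa_\infty$ in $\Lambda^s$ have no common factor. Hence the specialization of $\kappa_\infty$ at every character $\chi$ of $\Gamma$ is non-torsion.

If $\chi$ has finite order, this specialization is a linear combination of Kummer classes of $\chi$-components of Heegner points. So one of these components is non-torsion. The root number is $-1$, and the Gross--Zagier formula in the form of \cite{YZZ} gives $L'(g/K,\chi,1)\ne0$.

It also follows that $A_g(K_m)\otimes\Q$ has dimension at least $p^m$ over the Hecke field. By Lemma~\ref{lem:rankone}, $\Sel(K_m,\rho_g)$ has corank $p^m$, and its quotient by its maximal divisible subgroup has bounded order. So the dimension is exactly $p^m$, and this quotient is $\Sh(A_g/K_m)[\fP^\infty]$. The direct limit $\Sh(A_g/K_\infty)[\fP^\infty]$ is therefore finite. Its dual is a finite submodule of $X(g)$, so it is killed by $p$.
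\end{proof}

\begin{remark}
For $g$ as in the theorem, $\Sh(A_g/K)[\fP]$ has dimension $s-1$ over the residue field. When $s>1$, the vanishing of $\lambda(g)$ therefore does not come from the vanishing of any Tate--Shafarevich group. Nor can it be seen modulo $\fP$, since the reduction of $X(g)$ is the same for all $g\in\cH$ up to extension of scalars.
\end{remark}

\end{document}
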